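# A short proof of the existence of the Bhattacharya–Bobkova–Quigley families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Bobkova and Quigley found seven 192-periodic families of elements of order 2 in the stable stems that vanish in tmf. We replace the computational core of their proof by a counting argument, based on the fact that modular forms of weight $12j+2$ form a space of dimension $j$. The existence proof uses no spectral sequence and does not use the computation of the Hurewicz image of tmf.

## 1. Introduction

All spectra are localized at 2. Write $T=\mathrm{tmf}$ and $T_n=\pi_nT$, and let $h\colon\pi_*X\to T_*X$ be the Hurewicz map.

**Theorem.** *For each $m\in\{23,47,71,74,95,119,167\}$ and each $k\ge0$ there is an element $x\in\pi_{m+192k}S$ such that*

1. *$x$ has order 2 and $h(x)=0$;*
2. *$x$ factors through the top-cell projection of the type 2 complex $A_1$, and is not in the image of $J$;*
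3. *$x$ is nonzero in the $\mathrm K(2)$-local and $\mathrm T(2)$-local stable stems.*

Part (1) is the main theorem, Theorem A, of Bhattacharya, Bobkova and Quigley [BBQ]. We include (2) because, for $m\ne74$, the image of $J$ already contains elements satisfying (1), and these are not the intended ones. Parts (1) and (2) are proved in §§3–5. Part (3) is Theorem B of [BBQ], and is proved separately in §6.

### Previous proofs

I know of two proofs.

The original one [BBQ] starts from Pham's theorem that $\pi_*A_1\to T_*A_1$ is onto [P]. Its technical core computes the maps
$$T_*A_1\to T_{*-3}(S/\eta\wedge S/2)\to T_{*-5}(S/2)\to T_{*-6}$$
on roughly a hundred classes. This uses the spectral sequence calculations of the two middle terms, and of the $v_1$-action, by Beaudry, Bobkova, Pham and Xu [BBPX]. The proof ends by invoking the Hurewicz image of tmf, determined by Behrens, Mahowald and Quigley [BMQ].

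Carrick and Davies [CD] construct many more families, with explicit generators, including families in these seven congruence classes. They use [BMQ], synthetic spectra, modified Adams spectral sequences, charts of the stable stems, and the Atkin–Lehner involution on $\mathrm{TMF}_0(3)$.

### What is new

The proof is new; the theorem is not. We keep the starting point of [BBQ]: Pham's theorem, the formal reduction in Lemma 1, and their choice of seven classes in $T_*$.

The work lies in showing that the mod 2 reductions of these classes come from $T_*A_1$. We do this in about a page (§4). The count in Lemma 2 shows that the obstruction can be removed whenever its Bockstein vanishes. That Bockstein is controlled by multiplication by $\nu$ in $T_*$.

Nothing from [BBPX], [BMQ] or [CD] is needed, nor is any description of the groups $T_*A_1$. The argument works for every version of $A_1$. Like [BBQ], it proves existence without naming the elements.

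## 2. Notation and quoted results

### The complexes

Put $M=S/2$, $C=S/\eta$ and $Y=C\wedge M$, with cofibre sequences
$$S\xrightarrow{\,r\,}M\xrightarrow{\,\beta\,}S^1,\qquad S\xrightarrow{\,i\,}C\xrightarrow{\,p\,}S^2 .$$
We use the same letters after smashing with another spectrum, and for the induced maps on homology. Thus we also have cofibre sequences
$$C\xrightarrow{\,r\,}Y\xrightarrow{\,\beta\,}\Sigma C,\qquad M\xrightarrow{\,i\,}Y\xrightarrow{\,p\,}\Sigma^2M .$$
Fix $\tilde\eta\in\pi_2M$ with $\beta\tilde\eta=\eta$. From the first three stable stems,
$$\pi_1C=0,\qquad \pi_3C\text{ is generated by }i\nu. \tag{2.1}$$

Let $v\colon\Sigma^2Y\to Y$ be any of the $v_1$-self-maps of Davis and Mahowald [DM]. Let $A=A_1$ be its cofibre, with projection $\partial\colon A\to\Sigma^3Y$. The cohomology of $A$ is free of rank one over the subalgebra generated by $Sq^1$ and $Sq^2$. Hence $ko\wedge A\simeq H\mathbb F_2$ and $KO\wedge A=0$.

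**Pham's theorem** [P]. *The map $h\colon\pi_*A\to T_*A$ is surjective.*

### The homotopy of tmf

Let $F=KO_{(2)}[[q]]$, and let $\varphi\colon T\to F$ be the ring map given by the Tate curve [HL, Appendix A]. After complexification, $\varphi$ sends a class to the $q$-expansion of its modular form. We suppress powers of the Bott class. Since $KO\wedge A=0$, the map $v$ is an isomorphism on $F_*Y$. Since $KO\wedge C\simeq KU$, the groups $F_*C$ are torsion-free.

We use the following parts of the Hopkins–Mahowald computation of $T_*$. See [BR, Chapter 9, especially Theorem 9.26], or the charts in [Ba] and [DFHH, Chapter 13].

**(T1)** The groups $T_n$ are finitely generated. The map from $T_*$ to modular forms is a rational isomorphism. Its image has as a basis the forms $a\,c_4^{s}c_6^{\epsilon}\Delta^l$, with $s,l\ge0$ and $\epsilon\in\{0,1\}$. Here $a=2$ if $\epsilon=1$, $a=8/\gcd(8,l)$ if $s=\epsilon=0$, and $a=1$ otherwise.

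Fix $B\in T_8$ lifting $c_4$, and write $\Delta^8\in T_{192}$ for the periodicity class. We have $\nu B=0$, because $T_{11}=0$.

**(T2)** Let $n=24j$ with $j\ge1$. Then:

- $T_{n-1}=0$;
- $\varphi$ is injective on $T_n$, $T_{n+1}$ and $T_{n+2}$;
- $T_{n+3}$ is cyclic;
- the kernel of $\varphi$ on $T_{n+4}$ is $\eta T_{n+3}$.

In particular $T_{24j}$ is torsion-free. Let $D_j\in T_{24j}$ be the class with modular form $\frac{8}{\gcd(8,j)}\Delta^j$. It is not divisible by 2, and $D_{j+8}=\Delta^8D_j$.

**(T3)** For $j=1,2,3,5,7$ we have $\nu D_j\in\eta T_{24j+2}$. The group $T_{97}$ has order $2^5$.

**(T4)** There is a class $\eta_1\in T_{25}$ with $\varphi(\eta_1)=\eta\Delta$. For $n=75+192k$, the group $T_n$ has order 2 and is generated by $\theta_k=\eta_1^3\Delta^{8k}$. Moreover $T_{n+1}$ is torsion-free and $T_{n+2}=T_{n+3}=T_{n+4}=0$.

Two comments may help in comparing these statements with the sources. First, $\ker\varphi$ is the $B$-power torsion, because $T_*[B^{-1}]\cong KO_*[\Delta/c_4^3]$ and $\Delta/c_4^3=q+\cdots$. Second, in (T3) one has $\nu D_3=\nu D_7=0$. For $j=1,2,5$ the class $\nu D_j$ is killed by 2, and in the notation of [BR] the element of order 2 in $T_{24j+3}$ is $\eta^2\eta_1$, $\eta\eta_1^2$ and $\eta\eta_1\eta_4$ respectively.

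### Classical facts

Let $Q$ be the Moore spectrum of $\mathbb Q/\mathbb Z_{(2)}$. For positive $n\equiv3\pmod 4$, the real $e$-invariant is the map
$$\pi_nS\cong\pi_{n+1}Q\to KO_{n+1}Q=\mathbb Q/\mathbb Z_{(2)}.$$
It is injective on the image of $J$, and its image has order 8 when $n\equiv3\pmod8$ [A, Qu]. We also use the standard fact that $\eta^2\tilde\eta$ generates $KO_4M=\mathbb Z/2$.

## 3. The reduction

Call $d\in T_n$ **liftable** if there is $y\in T_{n+2}Y$ with $py=rd$ and $vy=0$. If $d$ is liftable, so is $\Delta^{8k}d$.

**Lemma 1.** *Suppose that $d\in T_n$ is liftable and $d\notin 2T_n+h(\pi_nS)$. Then there is $x\in\pi_{n-1}S$ of order 2 with $h(x)=0$ that factors through $\beta p\partial\colon\Sigma^{-6}A\to S$.*

*Proof.* Take $y$ as in the definition. Since $vy=0$, we have $y=\partial a$ for some $a\in T_{n+5}A$. By Pham's theorem, $a=h(\alpha)$ for some $\alpha\in\pi_{n+5}A$. Put
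$$z=p\partial\alpha\in\pi_nM,\qquad x=\beta z .$$
Then $2x=0$. Also $h(z)=rd$, so $h(x)=\beta rd=0$.

If $x=0$, then $z=rs$ for some $s\in\pi_nS$. This gives $r(d-h(s))=0$, so $d-h(s)\in2T_n$, a contradiction. ∎

## 4. The seven classes are liftable

**Lemma 2.** *Let $n=24j$ with $j\geq 1$, and let $N$ be the kernel of $\beta\colon T_{n+4}Y\to T_{n+3}C$.*

*(a) If $u\in T_{n+2}M$ and $viu=0$, then $\beta u=0$.*

*(b) $N$ has order $2^j$.*

*(c) $N$ is contained in the image of $vi\colon T_{n+2}M\to T_{n+4}Y$.*

*Proof.* (a) Since $v$ is an isomorphism on $F_*Y$, we have $i\varphi(u)=0$. So $\varphi(u)=\eta u'$ for some $u'\in F_{n+1}M$. The group $F_n$ is torsion-free, so $\beta u'=0$. Hence $\varphi(\beta u)=0$, and $\beta u=0$ by (T2).

(b) We first check that $\varphi\colon T_{n+4}C\to F_{n+4}C$ is injective. Suppose $\varphi(c)=0$. Then $pc\in T_{n+2}$ vanishes by (T2), so $c=it$ with $t\in T_{n+4}$. Now $i\varphi(t)=0$, so $\varphi(t)\in\eta F_{n+3}=0$. By (T2) we get $t\in\eta T_{n+3}$, and therefore $c=0$.

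Thus $T_{n+4}C$ is torsion-free. Its rank is the dimension of the space of modular forms of weight $12j+2$, which is $j$. So $N\cong T_{n+4}C/2$ has order $2^j$.

(c) For $0\le l<j$, use (T1) to choose $e_l\in B\cdot T_{n-8}$ with modular form
$$c_4^{3(j-l)}\Delta^l=q^l+\cdots .$$
By (2.1), the class $\beta vi\tilde\eta\in\pi_3C$ is a multiple of $i\nu$. Since $\nu B=0$, the $j$ classes $vi(e_l\tilde\eta)$ lie in $N$.

They are linearly independent over $\mathbb F_2$. Indeed, if $e$ is a nonempty sum of distinct $e_l$, then its $q$-expansion is nonzero mod 2. Hence $\beta(e\tilde\eta)=\eta e\ne0$, and $vi(e\tilde\eta)\neq0$ by (a). By (b), these classes span $N$. ∎

**Proposition 3.** *The classes $D_1,D_2,D_3,D_4,D_5,D_7$ and $\theta_0$ are liftable.*

*Proof.* Let $d\in T_n$ be one of these classes. Then $\eta d=0$. For $D_j$ this follows from (T2), since its $q$-expansion is even. For $\theta_0$ it holds because $T_{76}$ is torsion-free.

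Choose $\hat d\in T_{n+2}C$ with $p\hat d=d$, and put $y=r\hat d$. Then $py=rd$, and this remains true if we subtract from $y$ an element of $i(T_{n+2}M)$. So it suffices to prove
$$vy\in vi(T_{n+2}M). \tag{4.1}$$

*Case $d=\theta_0$.* By (T4), $T_{79}M=T_{77}M=0$. Hence $T_{79}Y=0$ and $vy=0$.

*Case $d=D_j$ with $j\ne4$.* By (2.1), the map $\beta vr\colon\Sigma^2C\to\Sigma C$ is null on the bottom cell, and is therefore a multiple of $i\nu p$. So $\beta vy$ is a multiple of $i(\nu D_j)$, which is zero by (T3). Thus $vy\in N$, and Lemma 2(c) gives (4.1).

*Case $d=D_4$.* We show that $vi\colon T_{98}M\to T_{100}Y$ is onto. The group $T_{97}$ embeds in $F_{97}$, so it is killed by 2 and multiplication by $\eta$ is injective on it.

It follows that $T_{99}C$ is a quotient of the cyclic group $T_{99}$. The image of $\beta\colon T_{100}Y\to T_{99}C$ is killed by 2, so it has order at most 2. By Lemma 2(b), $|T_{100}Y|\le2^5$.

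On the other hand, $\beta\colon T_{98}M\to T_{97}$ is onto, and $\ker(vi)\subseteq\ker\beta$ by Lemma 2(a). So the image of $vi$ has order at least $|T_{97}|=2^5$. ∎

## 5. Proof of parts (1) and (2)

We need to know that $\theta_k$ does not come from the sphere. This is known [BMQ, BR], but it has a short direct proof. The invariant used is that of Bunke and Naumann [BN], paired with a power of $\Delta$ as in Tachikawa and Yamashita [TY].

**Lemma 4.** *For $n=75+192k$, the map $h\colon\pi_nS\to T_n$ is zero.*

*Proof.* Write $n=24j+3$, so that $j=3+8k$ is odd. Define
$$\lambda\colon F_{n+1}Q=\mathbb Z_{(2)}[[q]]\otimes\mathbb Q/\mathbb Z_{(2)}\longrightarrow\mathbb Q/\mathbb Z_{(2)}$$
by letting $\lambda(f)$ be the constant term of $f\Delta^{-j}$.

If $f$ is a rational modular form of weight $12j+2$, then $f\Delta^{-j}\,dq/q$ is a differential on the modular curve with no pole away from the cusp. Its residue at the cusp is therefore zero. By the exact sequence
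$$T_{n+1}\otimes\mathbb Q\to T_{n+1}Q\to T_n\to0,$$
the map $\lambda\varphi$ descends to a homomorphism $\bar\lambda\colon T_n\to\mathbb Q/\mathbb Z_{(2)}$.

We compute $\bar\lambda(\theta_k)$. By (T2) we have $2\eta_1=0$, so we can choose $\tilde\eta_1\in T_{26}M$ with $\beta\tilde\eta_1=\eta_1$. Put $\tilde\theta=\eta_1^2\Delta^{8k}\tilde\eta_1$, so that $\beta\tilde\theta=\theta_k$. The difference $\varphi(\tilde\eta_1)-\Delta\tilde\eta$ lies in $rF_{26}$, which is killed by $\eta$. Hence $\varphi(\tilde\theta)=\Delta^j\eta^2\tilde\eta$. Under the natural map $M\to Q$ this class becomes $\frac12\Delta^j$. Therefore $\bar\lambda(\theta_k)=\frac12$.

Now let $s\in\pi_nS$. The image in $F_{n+1}Q$ of its lift to $\pi_{n+1}Q$ is the constant series $e(s)$, and $8e(s)=0$. So $\bar\lambda(h(s))=c\cdot e(s)$, where $c$ is the constant term of $\Delta^{-j}$.

The integer $c$ is the coefficient of $q^j$ in $P^8$, where $P=\prod_{l\ge1}(1-q^l)^{-3j}$. The derivative of $P^8$ is divisible by 8, so $8\mid jc$. As $j$ is odd, $8\mid c$. Hence $\bar\lambda(h(s))=0$, so $h(s)\ne\theta_k$. ∎

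*Proof of parts (1) and (2).* Let $d\in T_n$ be $\Delta^{8k}$ times one of the following classes.

| class | $D_1$ | $D_2$ | $D_3$ | $\theta_0$ | $D_4$ | $D_5$ | $D_7$ |
|---|---|---|---|---|---|---|---|
| degree minus 1 | 23 | 47 | 71 | 74 | 95 | 119 | 167 |

By Proposition 3, $d$ is liftable. By (T1) and (T4), $d\notin2T_n$. Moreover $h(\pi_nS)=0$. For $\theta_k$ this is Lemma 4, and in the other cases $\pi_nS$ is finite while $T_n$ is torsion-free. Lemma 1 now gives an element $x$ of order 2 with $h(x)=0$ that factors through $\Sigma^{-6}A$.

If $m=74$, the image of $J$ is zero in this degree. In the other cases $e(x)=0$, because $x$ factors through $\Sigma^{-6}A$ and $KO\wedge A=0$. Since $e$ is injective on the image of $J$, the element $x$ lies outside that image. ∎

**Remark (periodicity).** Any choice of $\alpha$ in Lemma 1 works, so each family can be generated by a self-map. Let $w\colon\Sigma^{192}A\to A$ be the $v_2^{32}$-self-map of [BEM]. Its image in $T_{192}(A\wedge DA)$ is $\Delta^8(1-\xi)$ with $\xi$ nilpotent [P, §2 of the arXiv version]. Since $T/S$ is 7-connected, $[A,A]\to T_0(A\wedge DA)$ is a ring isomorphism. After composing $w$ with a self-equivalence of $A$, we may thus assume that it induces $\Delta^8$. If $\alpha$ is the class chosen for $k=0$, we can then take $x=\beta p\partial w^k\alpha$ for every $k$.

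## 6. Proof of part (3)

The map $S\to L_{\mathrm K(2)}S$ factors through $L_{\mathrm T(2)}S$, so it suffices to treat $\hat S=L_{\mathrm K(2)}S$.

Put $\hat T=L_{\mathrm K(2)}T$. Let $E$ be the Lubin–Tate spectrum of the supersingular elliptic curve over $\mathbb F_4$, and let $\mathbb G$ be its extended stabilizer group. Put $R=E^{hC_2}$, where $C_2=\{\pm1\}$ is central in $\mathbb G$. There are ring maps
$$\hat S\simeq E^{h\mathbb G}\to\hat T\simeq E^{hG_{48}}\to R\to E,$$
and $\mathbb G$ acts on $R$ under $\hat S$. We use the following standard facts.

**(E1)** The ring $\hat T_*$ is the completion of $T_*[\Delta^{-8}]$ at $(2,B)$, and likewise for $\hat T_*M$. This completion is exact, as the modules are finitely generated over $\mathbb Z_{(2)}[B,\Delta^{\pm8}]$. In $E_*/2=\mathbb F_4[[u_1]][u^{\pm1}]$ we have $c_4=v_1^4$ and $c_6=v_1^6$, the class $v_1$ is a unit times $u_1$, and $\Delta$ is a unit [DFHH].

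**(E2)** The central element $3\in\mathbb G$ acts on $E_{2t}$ by $3^{\pm t}$, the sign depending on conventions. Consequently $\pi_n\hat S$ is torsion for $n>0$, by the descent spectral sequence [DH] and its horizontal vanishing line.

**(E3)** We have $(E_*/2)^{\mathbb G}=\mathbb F_2[v_1]$. This follows by Morava's change of rings from the computation of $H^0M^1_1$ in [MRW, §5]; see also [BGH].

**(E4)** For $n\equiv11\pmod{16}$, we have $R_n=0$, and $R_{n+1}$ maps isomorphically onto $2E_{n+1}$. This is read off from [HS, Theorem 1.2].

**(E5)** For $n=75+192k$, we have $T_{n+16}=0$, and $T_{n+17}$ is torsion-free [BR].

Let $d\in T_n$ and $x$ be as in §5. If $x$ vanished in $\pi_*\hat S$, the last step of Lemma 1 would give $d\in2\hat T_n+h(\pi_n\hat S)$. By (T1) and (T4), $d$ is nonzero in $T_*[\Delta^{-8}]/(2,B)$, so $d\notin2\hat T_n$. It therefore suffices to show that $h\colon\pi_n\hat S\to\hat T_n$ is zero.

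For $n=24j$ this follows from (E2), since $\hat T_n$ is torsion-free. From now on let $n=75+192k=24j+3$.

*Step 1: both $T_{n+1}Q$ and $\hat T_{n+1}Q$ inject into $R_{n+1}Q$.*

These are torsion groups whose elements of order 2 come from $M$, and $R_{n+1}M\to R_{n+1}Q$ is injective by (E4). So it suffices to prove the claim with $M$ in place of $Q$.

The map $\varphi$ is injective on $T_{n+1}M$. Indeed, it is injective on the subgroup $T_{n+1}/2$ by (T1), and the quotient $T_n$ is detected by $\bar\lambda$. As $\varphi(B)$ is a unit, multiplication by $B^2$ is injective on $T_{n+1}M$. This holds for every $k$, so by (E1) it is also injective on $\hat T_{n+1}M$. We may therefore check the claim in degree $n+17$.

Put $\mathfrak j=c_4^3/\Delta$. By (T1), (E1) and (E5),
$$T_{n+17}M\ \subseteq\ \hat T_{n+17}M=\hat T_{n+17}/2=\mathbb F_2[[\mathfrak j]]\cdot\{2c_4c_6\Delta^j\}.$$
This injects into $R_{n+17}M=2E_{n+17}/4E_{n+17}$. For, in the domain $E_*/2$, the class $c_4c_6\Delta^j$ is nonzero and $\mathfrak j$ is a unit times $u_1^{12}$.

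*Step 2: the group $(R_{n+1}Q)^{\mathbb G}$ has order at most 8.*

By (E4), $R_{n+1}Q\cong E_{n+1}\otimes\mathbb Q/\mathbb Z_{(2)}$ as a $\mathbb G$-module. By (E3), its invariants contain only one element of order 2. By (E2), they are killed by $3^t-1$, where $t=(n+1)/2\equiv2\pmod4$. This integer is 8 times an odd number. So the invariants are cyclic of order at most 8.

*Step 3: conclusion.*

By Steps 1 and 2, the image of $\hat S_{n+1}Q$ in $\hat T_{n+1}Q$ has order at most 8. It contains the image of $\pi_{n+1}Q$. The latter has order at least 8, because $T_{n+1}Q\to\hat T_{n+1}Q$ is injective by Step 1, and $\pi_{n+1}Q\to T_{n+1}Q\to F_{n+1}Q$ is the real $e$-invariant.

So the two images agree. Apply the boundary map $Q\to S^1$ and use that $\pi_n\hat S$ is torsion. It follows that $\pi_n\hat S$ and $\pi_nS$ have the same image in $\hat T_n$. That image is zero by Lemma 4. ∎
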